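\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\e{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}

\begin{document}

\title[Degeneracy loci in invariant cones]
{Nonemptiness of degeneracy loci in invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification 14N05, 14F17, 14M12}

\begin{abstract}
Let $W$ be a representation of a reductive group, and let $E$ be an
ample vector bundle associated to $W$ on a $d$-dimensional complex
projective variety. Let $A$ and $Z$ be invariant cones in $W$, and let
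$s$ be a section of $E$ whose general value lies in $A+Z$. We prove
that $s$ takes a value in $A$ as soon as $d \ge \dim (A+Z) - \dim A$.
The bound is optimal for every $A$ and $Z$. The theorem contains the
constant rank theorems of Lazarsfeld, Ilic--Landsberg and Graham, and
extends them from matrices to all representations. We also prove a
Lefschetz theorem in which the rank of $E$ is replaced by the
dimension of a cone containing the values of $s$. Applications are
given to spaces of tensors and to secant varieties.
\end{abstract}

\maketitle

\section{Introduction}
Under an ampleness hypothesis, a map of vector bundles can have
constant rank only on a variety of small dimension. The sharp bound
was found by Lazarsfeld \cite{Laz} for general maps, by Ilic and
Landsberg \cite{IL} and Graham \cite{Gra1} for symmetric maps, and by
Graham \cite{Gra2} for skew-symmetric maps. These proofs are
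topological, and each rests on a homology computation adapted to the
type of matrix. In this paper we prove a single theorem of this kind
for all representations of reductive groups. The cones that replace
the varieties of matrices of bounded rank may contain infinitely many
orbits, and nothing is assumed about their singularities or topology.
The proof uses coherent cohomology, building on work of Totaro
\cite{Tot} and Ottem \cite{Ott}.

We start with a consequence that involves no vector bundles. Let
$Y \subset \P(W)$ be a projective variety. The rank of a point of
$\P(W)$ is the least number of points of $Y$ whose span contains it.
The secant variety $\sigma_r$ is the closure of the set of points of
rank at most $r$, and the border rank of a point is the least $r$ for
which it lies in $\sigma_r$. If $\sigma_a \subsetneq \sigma_r$, a general
linear section of $\sigma_r$ of dimension
$\dim \sigma_r - \dim \sigma_a - 1$ avoids $\sigma_a$.

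\begin{Thm}\label{t.application}
Let $1 \le a < r$, and let $X \subset \sigma_r$ be a closed subvariety
disjoint from $\sigma_a$. Assume one of the following:
\begin{enumerate}
\item a general point of $X$ has rank at most $r$;
\item $Y$ is nonsingular and $r=2$.
\end{enumerate}
Then $\dim X < \dim \sigma_r - \dim \sigma_a$.
\end{Thm}

For matrices, rank and border rank agree, so (1) always holds. In
general some hypothesis is needed: we give a counterexample for a
Veronese variety in Proposition \ref{p.border}. Taking $X$ to be
linear gives a statement in multilinear algebra.

\begin{Cor}\label{c.linalg}
Let $U$ be a vector subspace of $\C^{n_1} \otimes \cdots \otimes
\C^{n_p}$ whose nonzero elements all have border rank $r$, and whose
general element has rank $r$. Then $\dim U \le 1 + \sum (n_i-1)$. For a
space of forms in $n$ variables satisfying the same conditions for
Waring rank, $\dim U \le n$.
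\end{Cor}

Now let $G$ be a connected reductive group, $W$ a representation of
$G$, and $P \to X$ a principal $G$-bundle, with associated vector
bundle $E = W_P$. By a \emph{cone} in $W$ we mean a closed subvariety
stable under $G$ and under scalar multiplication. It makes sense to
ask whether a vector in a fiber of $E$ lies in a given $G$-stable
subset $A$ of $W$. For a section $s$ of $E$, the degeneracy locus
$X_A$ is the set of $x \in X$ such that $s(x)$ lies in $A$. Our main
result is the following.

\begin{Thm}\label{t.main}
Let $X$ be a $d$-dimensional complex projective variety, and assume
that $E = W_P$ is ample. Let $A$ and $Z$ be cones in $W$, let
$A+Z = \{a+z \mid a \in A,\ z \in Z\}$, and set
$$
c = \dim (A+Z) - \dim A .
$$
Let $s$ be a section of $E$ whose value at a general point of $X$ lies
in $A+Z$. If $d \ge c$, then $X_A$ is nonempty and has dimension at
least $d-c$.
\end{Thm}

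No smaller number can replace $c$, whatever $A$ and $Z$ are (Remark
\ref{r.sharp}). For $Z=W$ the theorem is a consequence of the
positivity of cone classes, due to Fulton and Lazarsfeld \cite{FL};
see \cite{PW} for the classes of invariant cones. In that case $c$ is
the codimension of $A$ in $W$. The point of Theorem \ref{t.main} is
that the codimension can be measured inside the singular variety
$\overline{A+Z}$.

To recover the main theorem of \cite{Gra2}, let $W$ be the space of
skew-symmetric forms on $\C^N$, and let $A$ and $Z$ consist of the
forms of rank at most $r-2$ and at most $2$, where $r$ is even. Then
$A+Z$ consists of the forms of rank at most $r$, and $c = 2(N-r)+1$.
The other constant rank theorems follow in the same way.

The case $A=0$ says that a section of an ample bundle with values in
an $m$-dimensional cone has a zero if $d \ge m$, however large the
rank of the bundle may be. For $Z=W$ this goes back to Bloch and
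Gieseker \cite{BG}, and the corresponding Lefschetz theorem is due to
Sommese \cite{Som}. With rational coefficients, the Lefschetz theorem
also extends to cones.

\begin{Thm}\label{t.lefschetz}
Let $X$ and $E$ be as in Theorem \ref{t.main}, and let $s$ be a
section of $E$ with values in a cone $C$. Let $A \subset C$ be the
common zero set in $C$ of a $G$-stable space $U$ of forms of degree
$e>0$ on $W$. Let $\ell$ be the dimension of the image of $C$ under the
evaluation map $W \to U^*$; thus $\ell \le \dim C$.
\begin{enumerate}
\item $H^i(X - X_A, \F) = 0$ for all coherent sheaves $\F$ and all
$i \ge \ell$.
\item If $d > \ell$, then $X_A$ is nonempty and connected.
\item If $X - X_A$ is nonsingular, then $H^i(X, X_A) = 0$ for
$i \le d - \ell$.
\end{enumerate}
\end{Thm}

Every cone $A \subset C$ arises in this way. For $A=0$ we can take
$U = W^*$ and $\ell = \dim C$.

Ampleness can be relaxed. Say that $E$ is \emph{$k$-ample} if, for each
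coherent sheaf $\F$ on $X$, we have $H^i(X, S^jE \otimes \F) = 0$ for
$i>k$ and $j \gg 0$. For $k=0$ this is ampleness \cite{Har}.

\begin{Thm}\label{t.mainweak}
Theorem \ref{t.main} remains true for a $k$-ample bundle $E$, provided
that $d \ge c+k$.
\end{Thm}

A different weakening of ampleness, by the defect of Goresky and
MacPherson, is used in \cite{Gra2}. Our method does not give that
version.

The paper is arranged as follows. Section \ref{s.prelim} proves a
vanishing theorem on the bundle of lines in a cone $Z$. From it we
deduce that every closed subvariety of dimension at least $\dim Z$ in
the corresponding bundle of cones meets the zero section. Section
\ref{s.main} derives Theorems \ref{t.main}, \ref{t.lefschetz} and
\ref{t.mainweak}. Section \ref{s.examples} treats sections of constant
orbit type and secant varieties, and includes the proof of Theorem
\ref{t.application}.

\medskip

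{\em Conventions and notation.} We work over $\C$. Varieties, and in
particular cones, are reduced and irreducible. Principal bundles are
\'etale locally trivial, and $F_P = P \times^G F$ is the bundle with
fiber $F$ associated to $P$. We write $\P(E)$ for the bundle of lines
in $E$ and $\O(-1)$ for its tautological subbundle. The Grassmannian of
$b$-dimensional subspaces of $W$ is $\G_b(W)$. Singular cohomology has
rational coefficients.

\section{Preliminaries} \label{s.prelim}
Throughout this section $X$ is a projective variety and $E = W_P$ is
$k$-ample. The only use of reductivity in the paper is in the following
lemma.

\begin{Lemma}\label{l.module}
Let $M = \bigoplus_{j \ge 0} M_j$ be a finitely generated
$G$-equivariant graded module over the polynomial ring
$\bigoplus S^jW^*$. For each coherent sheaf $\F$ on $X$,
$$
H^i(X, (M_j^*)_P \otimes \F) = 0 \quad \mbox{for } i>k \mbox{ and } j \gg 0.
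$$
\end{Lemma}

\begin{proof}
Suppose that $M$ is generated in degrees at most $a_0$. For
$j \ge a_0$, multiplication gives a surjection of representations
$$
\bigoplus_{a \le a_0} M_a \otimes S^{j-a}W^* \rightarrow M_j .
$$
It splits because $G$ is reductive. Hence $(M_j^*)_P$ is a direct
summand of $\bigoplus_{a \le a_0} (M_a^*)_P \otimes S^{j-a}E$. Now apply
the definition of $k$-ampleness to the finitely many sheaves
$(M_a^*)_P \otimes \F$.
\end{proof}

For $Z=W$ and $k=0$, the next result is contained in
\cite[Prop.~4.1]{Ott}.

\begin{Prop}\label{p.vanishing}
Let $Z \subset W$ be a cone of dimension $m \ge 1$, and let
$Q = \P(Z)_P \subset \P(E)$. Then $\O(-1)$ is $(m-1+k)$-ample on $Q$.
That is, for each coherent sheaf $\F$ on $Q$,
\begin{equation}\label{e.vanishing}
H^i(Q, \F(-j)) = 0 \quad \mbox{for } i \ge m+k \mbox{ and } j \gg 0.
\end{equation}
\end{Prop}

\begin{proof}
Let $N = \dim W$, and let $\omega$ be the canonical bundle of $\P(W)$
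with its natural $G$-action. For $0 \le b \le m-1$, consider the
equivariant coherent sheaf
$$
\mathcal M^b = \mathcal{E}xt^{N-1-b}(\O_{\P(Z)}, \omega)
$$
on $\P(W)$. The graded module
$M^b = \bigoplus_{j \ge 0} H^0(\P(W), \mathcal M^b(j))$ is equivariant
and finitely generated. For $j \gg 0$, Serre duality and Serre vanishing
give canonical, and therefore equivariant, isomorphisms
$$
H^b(\P(Z), \O(-j))^* \cong \Ext^{N-1-b}(\O_{\P(Z)}, \omega(j))
\cong M^b_j .
$$

Let $p: Q \to X$ be the projection. By flat base change to $P$ and
descent, $R^bp_*\O(-j)$ is the vector bundle associated to the
representation $H^b(\P(Z), \O(-j))$. It is zero for $b \ge m$, and it is
$((M^b_j)^*)_P$ for $b \le m-1$ and $j \gg 0$. If $B$ is a line bundle
on $X$, Lemma \ref{l.module} shows that, for $j \gg 0$,
$$
H^a(X, B \otimes R^bp_*\O(-j)) = 0 \quad
\mbox{unless } a \le k \mbox{ and } b \le m-1.
$$
By the Leray spectral sequence, \eqref{e.vanishing} holds for all
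sheaves of the form $p^*B(l)$ with $l$ an integer.

For arbitrary $\F$ we use descending induction on $i$, the case
$i > \dim Q$ being trivial. Some line bundle $p^*B(1)$ is ample on $Q$.
So there is an exact sequence
$0 \to \mathcal K \to \mathcal L \to \F \to 0$ in which $\mathcal L$ is
a finite sum of sheaves of the form just treated. In the exact
sequence
$$
H^i(Q, \mathcal L(-j)) \rightarrow H^i(Q, \F(-j)) \rightarrow
H^{i+1}(Q, \mathcal K(-j)),
$$
both outer terms vanish for $i \ge m+k$ and $j \gg 0$.
\end{proof}

\begin{Prop}\label{p.zero}
Let $Z \subset W$ be a cone of dimension $m$. Every closed subvariety
$T \subset Z_P$ of dimension at least $m+k$ meets the zero section of
$E$. The intersection has dimension at least $\dim T - m$.
\end{Prop}

\begin{proof}
We may assume $m \ge 1$. Let $t = \dim T$, and suppose that $T$ is
disjoint from the zero section. Regard $E$ as an open subset of
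$\P(E \oplus \O)$, so that the zero section is $\P(\O)$. Since $T$ is
closed in $E$, its closure $\overline T$ in $\P(E \oplus \O)$ is also
disjoint from $\P(\O)$.

The linear projection $\P(E \oplus \O) - \P(\O) \to \P(E)$ is an affine
morphism and pulls $\O(1)$ back to $\O(1)$. It restricts to a morphism
$\overline T \to Q$ which is affine and proper, hence finite. Applying
Proposition \ref{p.vanishing} to the direct image of the dualizing
sheaf $\omega_{\overline T}$, we find that
\begin{equation}\label{e.top}
H^t(\overline T, \omega_{\overline T}(-j)) = 0 \quad \mbox{for } j \gg 0.
\end{equation}

By the defining property of the dualizing sheaf, the dual of this
group is $\Hom(\omega_{\overline T}(-j), \omega_{\overline T})$. The last
coordinate on $E \oplus \O$ is a section $u$ of $\O(1)$ that vanishes
nowhere on $T$. Multiplication by $u^j$ is a map
$\omega_{\overline T}(-j) \to \omega_{\overline T}$, and it is nonzero,
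since it is an isomorphism of line bundles on the nonsingular locus of
$T$. This contradicts \eqref{e.top}, so $T$ meets the zero section.

The vertex of $Z$ is the common zero set of $m$ general linear forms.
Thus the zero section is \'etale locally the zero set of $m$ functions
on $Z_P$, and the dimension estimate follows from Krull's theorem.
\end{proof}

The duality argument above is the easy direction of Totaro's
description of $(t-1)$-ample line bundles on a $t$-dimensional variety
\cite[Theorem 9.1]{Tot}.

\begin{Rem}\label{r.reductive}
Reductivity cannot be omitted. The subbundle $\O \subset \O(1)^{\oplus 2}$
on $\P^1$ reduces the structure group of an ample bundle to a Borel
subgroup of $GL_2$. It corresponds to an invariant cone of dimension
$1$, and it has a section without zeros.
\end{Rem}

\section{Proofs of the main results} \label{s.main}
\subsection{Proof of Theorems \ref{t.main} and \ref{t.mainweak}}
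Assume that $E$ is $k$-ample and $d \ge c+k$; Theorem \ref{t.main} is
the case $k=0$. Let $m = \dim Z$, and let $\pi: Z_P \to X$ be the
projection. Consider the closed subset
$$
T = \{ z \in Z_P \mid s(\pi(z)) - z \in A_P \}
$$
of $Z_P$. Its intersection with the zero section is $X_A$.

The addition map
$$
\mu: A \times Z \rightarrow \overline{A+Z}
$$
is a dominant morphism of varieties. Each of its nonempty fibers
therefore has dimension at least
$$
\dim A + \dim Z - \dim (A+Z) = m-c.
$$
Let $x \in X$, and identify $E_x$ with $W$ by choosing a point of $P_x$.
The fiber of $T$ over $x$ is then isomorphic to $\mu^{-1}(s(x))$. By
hypothesis this fiber is nonempty for all $x$ in a dense open subset
of $X$. Hence $T$ has an irreducible component $T_0$ with
$$
\dim T_0 \ge d + m - c \ge m+k .
$$
By Proposition \ref{p.zero}, $T_0$ meets the zero section in a nonempty
set of dimension at least $d-c$. This set is contained in $X_A$. \qed

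\begin{Rem}\label{r.sharp}
Suppose that $c \ge 1$. After replacing $G$ by $G \times \C^*$, the
bundle $W \otimes \O(1)$ on $\P(W)$ is associated to a principal
$G$-bundle. It is ample and has a tautological section. Intersect
$\P(\overline{A+Z})$ with $\dim A$ general hyperplanes, and let $X$ be a
component. Then $X$ has dimension $c-1$ and is disjoint from $\P(A)$.
Its general point comes from $A+Z$, which contains a dense open subset
of its closure. So the bound in Theorem \ref{t.main} is optimal.

It is also essential that the larger cone be a sum. Take $G = \C^*$,
let $C$ be the cone over a nonsingular quadric surface, and let $A$ be
the cone over a line on it. Then $A$ has codimension $1$ in $C$, but the
quadric contains lines disjoint from $\P(A)$.
\end{Rem}

\subsection{Proof of Theorem \ref{t.lefschetz}}
Let $f: W \to U^*$ be the evaluation map. It is equivariant and
homogeneous of degree $e$, so $Z = \overline{f(C)}$ is a cone of
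dimension $\ell$ in $U^*$. The bundle $E' = (U^*)_P$ is a quotient of
$S^eE$, so it is ample \cite{Har}. The section $s' = f(s)$ of $E'$ has
values in $Z$, and its zero set is $X_A$. If $s'=0$ there is nothing to
prove, so we assume $s' \ne 0$; then $\ell \ge 1$.

With Proposition \ref{p.vanishing} available, we can argue as in
\cite[Sections 4 and 5]{Ott}. The lines spanned by $s'$ give a section
of $p: \P(Z)_P \to X$ over $X - X_A$. Let $X'$ be the closure of its
image. On $X'$, the section $p^*s'$ of $p^*E'$ lies in the subbundle
$\O(-1)$, because it does so on a dense open subset. Its zero scheme is
thus an effective Cartier divisor $D$ with $\O(D) \cong \O(-1)$, and $p$
maps $X' - D$ isomorphically onto $X - X_A$.

Any coherent sheaf on $X' - D$ is the restriction of a coherent sheaf
$\F$ on $X'$, and
$$
H^i(X' - D, \F) = \varinjlim_j H^i(X', \F(jD)).
$$
By Proposition \ref{p.vanishing} the right side is zero for
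$i \ge \ell$. This proves (1).

Suppose that $d > \ell$. Since $H^d(X, \omega_X) \ne 0$, part (1) shows
that $X_A$ is nonempty. If it were the disjoint union of nonempty closed
sets $X_1$ and $X_2$, there would be a Mayer--Vietoris sequence
$$
H^{d-1}(X - X_A, \omega_X) \rightarrow H^d(X, \omega_X) \rightarrow
\bigoplus_{i=1,2} H^d(X - X_i, \omega_X).
$$
The first term is zero by (1). The last is zero by Lichtenbaum's
theorem \cite{Kle}, which says that coherent cohomology in degree $d$
vanishes on a $d$-dimensional variety that is not complete. This
contradiction proves (2).

Finally, suppose that $X - X_A$ is nonsingular. By (1) and the spectral
sequence
$$
H^b(X - X_A, \Omega^a) \Rightarrow H^{a+b}(X - X_A; \C)
$$
of algebraic de Rham cohomology, $H^j(X - X_A) = 0$ for
$j \ge d + \ell$. By Poincar\'e duality,
$H^i(X, X_A) = H^i_c(X - X_A)$ is zero for $i \le d - \ell$. \qed

\section{Examples: Orbits and secant varieties} \label{s.examples}
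\subsection{Sections of constant type}
In each row of the following table, $Z$ is the cone of elements of the
least positive rank, and $A$ is the cone of elements of rank less than
$r$. By the usual normal forms, every element of rank $r$ lies in $A+Z$.
Theorem \ref{t.main} says that an ample bundle associated to $W$ can
have a section of constant rank $r$ only if $d \le c-1$.
$$
\begin{array}{lll}
W & c-1 & \\ \hline
M \times N \mbox{ matrices} & M+N-2r & \mbox{\cite{Laz}} \\
\mbox{symmetric } N \times N \mbox{ matrices} & N-r &
\mbox{\cite{IL}, \cite{Gra1}} \\
\mbox{skew-symmetric } N \times N \mbox{ matrices} & 2(N-r) &
\mbox{\cite{Gra2}} \\
\mbox{the exceptional Jordan algebra} & 16,\ 8,\ 0 \mbox{ for } r = 1,2,3 &
\end{array}
$$
In the last row $G = E_6 \times \C^*$, and the three nonzero orbits have
dimensions $17$, $26$ and $27$.

For the next corollary, $V$ is a vector bundle of rank $N$ and $L$ is a
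line bundle on a $d$-dimensional projective variety $X$.

\begin{Cor}\label{c.forms}
\begin{enumerate}
\item If $\Lambda^pV^* \otimes L$ is ample and $d > p(N-p)$, then every
pointwise decomposable section of $\Lambda^pV^* \otimes L$ has a zero.
\item Assume that $\Lambda^2V^* \otimes L$ is ample and has a section of
rank at most $r$ everywhere, where $r$ is even and $0 < r \le N$. Let
$X_{r-2}$ be the locus where the rank is less than $r$. If $X - X_{r-2}$
is nonsingular, then $H^i(X, X_{r-2}) = 0$ for $i < d - r(N-r)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Take $G = GL_N \times \C^*$. The decomposable $p$-forms make up a cone
of dimension $p(N-p)+1$, so (1) follows from Theorem \ref{t.main} with
$A=0$. For (2), apply Theorem \ref{t.lefschetz} with $U$ spanned by the
Pfaffians of size $r$. Up to a scalar, the evaluation map is
$\alpha \mapsto \alpha^{r/2}$. It takes the $2$-forms of rank at most $r$
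onto the decomposable $r$-forms, so $\ell = r(N-r)+1$.
\end{proof}

There is also a bound for orbits that are not described by sums. If a
section of $W_P$ has all its values in one orbit, then the structure
group of $P$ reduces to the stabilizer of a point of that orbit. The
following result restricts all reductions.

\begin{Cor}\label{c.reduction}
Assume that the image of $G$ in $GL(W)$ contains the scalars, that $W_P$
is ample, and that the structure group of $P$ reduces to a closed
subgroup $H$. If $z \in W$ and $0 \notin \overline{Hz}$, then
$$
\dim X < \dim Gz - \dim Hz .
$$
\end{Cor}

\begin{proof}
Let $P'$ be the reduction, and let $Z = \overline{Gz}$, which is a cone.
Then $P' \times^H \overline{Hz}$ is a closed subset of $Z_P$ of dimension
$\dim X + \dim Hz$, and it is disjoint from the zero section. By
Proposition \ref{p.zero} its dimension is less than $\dim Z$.
\end{proof}

\subsection{Secant varieties}
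Part (2) of Theorem \ref{t.application} needs a further argument, since
$X$ may consist entirely of points on tangent lines. Let
$Y \subset \P(W)$ be nonsingular of dimension $n$, and let
$\widehat T \subset Y \times W$ be its bundle of affine tangent spaces,
of rank $n+1$. A point of $\P(\widehat T)$ is a pair $(y,x)$ with $x$ in
the embedded tangent space at $y$. The pairs $(y,y)$ form a section
$\Delta$. The next proof adapts the idea of Bott's vanishing theorem
\cite{Bot}.

\begin{Lemma}\label{l.tangent}
A closed subvariety $T \subset \P(\widehat T)$ disjoint from $\Delta$ has
dimension less than $n$.
\end{Lemma}

\begin{proof}
Suppose that $\dim T \ge n$. Let $Y'$ be the image of $T$ in $Y$, and let
$b = \dim Y'$. For $y \in Y'$, the fiber $T_y$ is a closed subset of
$\P(\widehat T_y) \cong \P^n$ of dimension at least $n-b$. It does not
contain $y$, so $b \ge 1$.

Let $Y'' \subset Y' \times \G_{b+1}(W)$ be the closure of the graph of the
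Gauss map of $Y'$. Every $(y, \Lambda) \in Y''$ satisfies
$y \in \P(\Lambda) \subset \P(\widehat T_y)$, and $\P(\Lambda)$ meets $T_y$
for reasons of dimension. So the projective set
$$
R = \{ (y, \Lambda, x) \mid (y,\Lambda) \in Y'',\ x \in T_y \cap \P(\Lambda) \}
$$
surjects onto $Y'$. Choose a component of $R$ that surjects onto $Y'$, cut
it by general hyperplanes, and resolve singularities. This gives a
nonsingular projective variety $S$ of dimension $b$, with a morphism to
$R$, such that the induced map $g: S \to \P(W)$ has image $Y'$.

Let $L = g^*\O(1)$. The three entries of a point of $R$ give subbundles
$L^{-1}$, $\Lambda$ and $M$ of $S \times W$. Since $x \ne y$ on $T$, the sum
$L^{-1} \oplus M$ is a subbundle of $\Lambda$. The pullback of the Euler
sequence
$$
0 \rightarrow \O \rightarrow W \otimes \O(1) \rightarrow T_{\P(W)}
\rightarrow 0
$$
contains an exact sequence
\begin{equation}\label{e.euler}
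0 \rightarrow \O_S \rightarrow \Lambda \otimes L \rightarrow F \rightarrow 0,
\end{equation}
where $F$ is a rank $b$ subbundle of $g^*T_{\P(W)}$. Let
$\e \in H^1(S, F^*)$ be its extension class. The bundle $M \otimes L$ maps
isomorphically onto a line subbundle $F_1 \subset F$, so \eqref{e.euler}
splits over $F_1$. Therefore $\e$ comes from $H^1(S, (F/F_1)^*)$. As
$F/F_1$ has rank $b-1$, we conclude that
$$
\e^b = 0 \quad \mbox{in } H^b(S, \det F^*).
$$

The differential of $g$ maps $T_S$ into $F$, since it does so on a dense
open subset. The extension class of the Euler sequence is a nonzero
multiple of $c_1(\O(1)) \in H^1(\P(W), \Omega^1)$. Hence the map
$F^* \to \Omega^1_S$ takes $\e$ to a nonzero multiple of $c_1(L)$, and
$c_1(L)^b = 0$ in $H^b(S, \Omega^b_S)$. But $S \to Y'$ is generically
finite, so $c_1(L)^b$ has positive degree. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.application}]
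Assume (1). Let $G = \C^*$, and let $A$ and $Z$ be the affine cones over
$\sigma_a$ and $\sigma_{r-a}$. Then $A+Z$ contains all vectors of rank at
most $r$, and its closure is the cone over $\sigma_r$. The result follows
from Theorem \ref{t.main}, applied to the tautological section of
$W \otimes \O_X(1)$.

Assume (2). Let $\tau \subset \sigma_2$ be the union of the embedded tangent
spaces of $Y$. Since $Y$ is nonsingular, every limit of secant lines is a
secant or a tangent line, so the points of $\sigma_2 - \tau$ have rank $2$.
If $X \not\subset \tau$, we are therefore in case (1).

Suppose that $X \subset \tau$. The variety $\P(\widehat T)$ has dimension
$2n$ and surjects onto $\tau$, so all fibers of this map have dimension at
least $2n - \dim \tau$. The inverse image of $X$ thus has dimension at least
$\dim X + 2n - \dim \tau$. It is disjoint from $\Delta$ because $X$ is
disjoint from $Y$. Lemma \ref{l.tangent} gives
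$\dim X < \dim \tau - n \le \dim \sigma_2 - \dim \sigma_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.linalg}]
Let $Z$ be the cone over the Segre or Veronese variety, and let $A$ be the
cone of elements of border rank at most $r-1$. Theorem \ref{t.main},
applied on $X = \P(U)$, gives $\dim U \le c \le \dim Z$.
\end{proof}

We end by showing that hypothesis (1) of Theorem \ref{t.application} cannot
be dropped for large $r$, even if $Y$ is homogeneous.

\begin{Prop}\label{p.border}
Let $Y$ be the Veronese variety of sixth powers of linear forms in
$x_0, \ldots, x_4$. Then $\sigma_{10} - \sigma_9$ contains a linear space of
dimension $6$, although $\dim \sigma_{10} - \dim \sigma_9 \le 5$.
\end{Prop}

\begin{proof}
In the space $\P^{19}$ of cubics in $x_1, \ldots, x_4$, those that can be
written in three linear forms make up a closed set of dimension at most
$3+9 = 12$. Choose a $\P^6$ disjoint from this set. We claim that $x_0^3 f$
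has border rank $10$ for every $f$ in this $\P^6$.

The derivatives of $f$ of orders $0,1,2,3$ span spaces of dimensions
$1,4,4,1$. The third derivatives of $x_0^3 f$ are, up to nonzero constants,
the products of $x_0^i$ with the derivatives of $f$ of order $i$, for
$0 \le i \le 3$. They therefore span a space of dimension $10$. For a form
in $\sigma_9$ this span has dimension at most $9$, so
$x_0^3 f \notin \sigma_9$.

Let $J \subset \C[\partial_1, \ldots, \partial_4]$ be the annihilator of $f$.
It generates in $\C[\partial_0, \ldots, \partial_4]$ the saturated ideal of a
Gorenstein scheme $\Gamma \subset \P^4$ of length $10$, whose Hilbert function
equals $10$ in degrees at least $3$. This ideal annihilates $x_0^3 f$, which
means that $x_0^3 f$ lies in the span of $\Gamma$ under the Veronese embedding.

Every Gorenstein subscheme of projective space of length at most $13$ is a
flat limit of reduced subschemes \cite{CJN}. Since $\Gamma$ imposes $10$
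independent conditions on sextics, its span is the limit of the spans of these
reduced subschemes. Hence $x_0^3 f \in \sigma_{10}$.
\end{proof}

\end{document}
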